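\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Specm}{Specm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gl}{gl}
\renewcommand{\k}{\Bbbk}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\ga{\gamma}
\newcommand\al{\alpha}
\newcommand\vi{\varphi}
\newcommand\bH{\mathbb{H}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\cC{\mathscr{C}}
\newcommand\cE{\mathscr{E}}
\newcommand\cK{\mathscr{K}}
\newcommand\cM{\mathscr{M}}
\newcommand\sm{\mathsf{m}}
\newcommand\sn{\mathsf{n}}
\newcommand\fo{\mathfrak{o}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}

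\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Blocks and supports in Gelfand-Tsetlin categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the universal Gelfand-Tsetlin module $U/U\sm$ over a noetherian Galois order $U$ has finite length. We assume that the underlying group is polycyclic-by-finite, which holds if $U$ has finite Gelfand-Kirillov dimension, and that $\sm$ has finite stabilizer. The answer depends only on the Zariski closure of the orbit of $\sm$, and it is positive whenever the orbit is dense. The block of $\sm$ is then given by a finite quiver with relations. We also show that, for a lattice of shifts, the multiplicities of every simple module whose weights have finite stabilizers are constant on finitely many polyhedral sets, so that its character is rational. The proofs combine lattices in generic modules with the $p$-adic method of Skolem, Mahler and Lech. Without the noetherian hypothesis both results fail, and finiteness of length is undecidable.
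\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A\subset B$ be a finite extension of commutative rings and $\sm$ a maximal ideal of $A$. Then $B/B\sm$ is a nonzero module of finite length, which shows at once that $\sm$ lifts to $B$ and that it has finitely many lifts. For a commutative subalgebra $\Ga$ of a noncommutative algebra $U$, the corresponding object is the \emph{universal module} $U/U\sm$. Its simple quotients make up the fiber over $\sm$. Futorny and Ovsienko \cite{FO2}, extending \cite{Ov}, proved that this fiber is non-empty and finite when $U$ is a Galois order and $\sm$ has finite stabilizer.

The module $U/U\sm$ is usually infinite dimensional, and the fiber sees only its top. Two problems raised in the introduction of \cite{FO2} concern the rest of it. The first is whether $U/U\sm$ has finite length and, more generally, how the blocks of the category of Gelfand-Tsetlin modules are built. The second is to describe the support and the weight multiplicities of a simple module.

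Answers are known for particular families. For quantized Coulomb branches, which include $U(\gl_n)$ and the finite $W$-algebras of type $A$, the blocks are described by convolution algebras (\cite{KTWWY}, \cite{We}, \cite{SW}). Polyhedral supports appear in \cite{MV} for torus invariants of Weyl algebras and in \cite{FGRZ} for certain simple $\gl_n$-modules. A finite length statement for a family of rank one orders is proved in \cite{GHN}. These results rest on formulas for generators or on a geometric model. For Galois orders in general, the finiteness theorems we know of (\cite{DFO}, \cite{FO2}, \cite{Ha}, \cite[\S2]{We}) concern finitely many weights at a time. We show that the noetherian property alone gives global answers to both problems.

\emph{Throughout, $\k$ is an algebraically closed field of characteristic $0$ and $\Ga$ is a finitely generated normal $\k$-domain with field of fractions $K$. We fix a finite Galois extension $L$ of $K$ with group $G$, and a subgroup $\cM\subset\Aut_\k L$ normalized by $G$ with $\cM\cap G=1$. We put $W=\cM G$ and $\cK=(L*\cM)^G$.}

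\begin{definition}[\cite{FO1}]
A \emph{Galois order} is a ring $\Ga\subset U\subset\cK$, finitely generated over $\Ga$, such that $KU=UK=\cK$ and $U$ meets every finite dimensional left (right) $K$-subspace of $\cK$ in a finitely generated left (right) $\Ga$-module.
\end{definition}

For a Galois order, $W$ preserves the integral closure $B$ of $\Ga$ in $L$ (\cite[\S2.5]{FO2}). So it acts on $Y=\Specm B$, and we write this action on the right. Denote by $[\ell]\in\Specm\Ga$ the image of $\ell\in Y$. The \emph{block} $\bH(\ell)$ consists of the Gelfand-Tsetlin modules whose weights lie in $[\ell W]$. In the same way, a point $\eta$ of $Y$ with values in a field $F$ gives a block $\bH(\eta)$ of $U\otimes F$-modules. We call a block \emph{finite} if it has finitely many simple objects up to isomorphism.

We will assume that $\cM$ is polycyclic-by-finite. This is automatic when $U$ has finite Gelfand-Kirillov dimension (Remark~\ref{rem-growth}). Our first result is the following.

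\medskip
\noindent{\bf Theorem A.} \emph{Let $U$ be a noetherian Galois order with $\cM$ polycyclic-by-finite. Let $\ell\in Y$ have finite stabilizer, let $\sm=[\ell]$, and let $\eta$ be the generic point of the irreducible component of $\overline{\ell W}$ through $\ell$.
\begin{enumerate}
\item The following conditions are equivalent: {\rm(a)} $U/U\sm$ has finite length; {\rm(b)} the block $\bH(\ell)$ is finite; {\rm(c)} the block $\bH(\eta)$ is finite.
\item There is a nonzero $f\in B$, depending only on $U$, such that these conditions hold whenever no component of $\overline{\ell W}$ lies in the zero set of $f$. In particular they hold if $\ell W$ is dense in $Y$, and they hold if $U$ is simple.
\item Under these conditions all finitely generated modules in $\bH(\ell)$ have finite length. They form a category equivalent to that of the finite dimensional nilpotent representations of a finite quiver with relations.
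\end{enumerate}}
\medskip

Theorem B of \cite{FO2} describes the blocks outside a countable union of subvarieties. Theorem A above allows the orbit to meet these subvarieties in any way. Already for generalized Weyl algebras it contains Bell's Skolem-Mahler-Lech theorem for dense orbits \cite{Be}; see Section~\ref{sub-gwa}.

The second result needs no condition on the closure of the orbit. Call a subset of $\bZ^r$ \emph{polyhedral} if it is a finite Boolean combination of rational half-spaces and cosets of subgroups. Call a function on $\bZ^r$ \emph{polyhedral} if it takes finitely many values and its level sets are polyhedral.

\medskip
\noindent{\bf Theorem B.} \emph{Let $U$ be a noetherian Galois order with $\cM$ polycyclic-by-finite, let $\ell\in Y$ have finite stabilizer, and let $N$ be any simple module in $\bH(\ell)$. For every subgroup $A\simeq\bZ^r$ of $\cM$ the function
$$a\longmapsto\dim N([\ell a]),\qquad a\in A,$$
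is polyhedral. In particular, if $\cM\simeq\bZ^r$, then the character $\sum_a\dim N([\ell a])\,z^a$, summed over any orthant, is a rational function.}
\medskip

This is a statement of Mordell-Lang type. The visits of a $\bZ^r$-orbit to a subvariety can form an essentially arbitrary Diophantine set \cite{SY}. By Theorem B, only linear sets occur as supports over a noetherian order. The hypotheses of both theorems are needed.

\medskip
\noindent{\bf Theorem C.} \emph{\begin{enumerate}
\item To every nonzero $p\in\bZ[h_1,\dots,h_r]$ one can attach an explicit Galois order $U_p$ over $\k[h_1,\dots,h_r]$, with $\cM=\bZ^r$ acting by translations, such that the universal module at the origin has finite length if and only if $p$ has finitely many integer zeros. Hence finiteness of length is undecidable for Galois orders. For $p=h_2-h_1^2$ there is a simple module whose support is not polyhedral.
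\item There is a Galois order with $\cM=\bZ$ and a maximal ideal $\sm$, with infinite stabilizer, such that $U\sm=U$.
\end{enumerate}}
\medskip

The order in (2) has an empty fiber. It is not projective over $\Ga$, contrary to a conjecture of Futorny recorded in \cite{Sch}.

In Section~\ref{sec-spec} we show that every simple module is a specialization of a simple module $T$ over a function field that has many semilinear symmetries. In Section~\ref{sec-blocks} we prove that all lattices in $T$ are commensurable. The reduction of a lattice is then both noetherian and artinian. The idea of comparing a lattice with its dual comes from the Jantzen filtration \cite{Ja}. Commensurability rests on a boundedness principle for functions on dense orbits, proved in Section~\ref{sec-orbits} by the $p$-adic method of \cite{Be} and \cite{Po}. Theorem B is proved in Section~\ref{sec-supports} and Theorem C in Section~\ref{sec-examples}. The link between noetherian subrings of skew group rings and orbits meeting subvarieties is known in rank one from \cite{Ro} and \cite{BR}.

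\section{Preliminaries}

\subsection{Notations}
Noetherian means left and right noetherian. For a field $F\supset\k$ put $U_F=U\otimes_\k F$. An $F$-point of $Y$ is a homomorphism $y:B\to F$, and $yw=y\circ w$ for $w\in W$. Let $[y]$ be the restriction of $y$ to $\Ga$, and let $I_y=\{w\mid yw=y\}$ be the inertia group. For the generic point of a subvariety, $I_y$ is the pointwise stabilizer of the subvariety. Since $\Ga=B^G$,
\begin{equation}\label{eq-coinc}
[yx]=[yx']\iff x'\in I_y\,x\,G\qquad(x,x'\in W).
\end{equation}

A $U_F$-module $T$ is a \emph{Gelfand-Tsetlin module} if it is the direct sum of its generalized weight spaces $T(\al)$, $\al:\Ga\to F$. We do not require finite generation. Write $\supp T$ for the set of weights and $p_\al$ for the projection onto $T(\al)$. For sets of weights $c,c'$ put $T_c=\bigoplus_{\al\in c}T(\al)$, and let $u_{c'c}:T_c\to T_{c'}$ be the corresponding matrix entry of $u\in U$. The block $\bH(y)$ consists of the modules with $\supp T\subset[yW]$.

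We will use the following elementary facts about a group acting on a variety. The closure of an orbit is smooth at every point of the orbit. Hence exactly one component passes through a given point $\ell$ of the orbit, and the other components are its translates. The orbit of $\ell$ under any subgroup of finite index that preserves this component is dense in it.

\subsection{Galois orders}
Let $U$ be a Galois order. For $w\in W$ let $J_w$ be the kernel of the map $\Ga\otimes\Ga\to B$, $\ga\otimes\ga'\mapsto w(\ga)\ga'$. Its zeros are the pairs $([yw],[y])$, and $(\Ga\otimes\Ga)/J_w$ is finite over each factor. View $U$ as a $\Ga\otimes\Ga$-module. For $S\subset W$ let $U(S)$ be the set of elements killed by a product of ideals $J_w$ with $w\in S$.

\begin{lemma}\label{lem-axioms}
The ring $U$ is torsion free as a right $\Ga$-module. It is the union of the bimodules $U(S)$ with $S$ finite, and each of these is finitely generated.
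\end{lemma}

\begin{proof}
The annihilator of a nonzero element of $L\vi$, $\vi\in\cM$, is $J_{\vi^{-1}}$. The $J_w$ are primes of the same dimension, and $J_w=J_{w'}$ only if $w'\in GwG$. So $U(S)$ is the intersection of $U$ with the sum of the $L\vi$ over $\vi^{-1}\in GSG$. Now apply the definition.
\end{proof}

\subsection{Weight spaces}
The next lemma is essentially contained in \cite{FO2}.

\begin{lemma}\label{lem-weights}
Let $y$ be an $F$-point with $I_y$ finite, and let $\al,\beta\in[yW]$.
\begin{enumerate}
\item The matrix $(u_{\beta\al})$ of an element $u\in U$ on a module in $\bH(y)$ has finitely many nonzero entries in each row and each column.
\item There is a finite $S\subset W$ such that every $u\in U$ admits $\theta\in\Ga\otimes\Ga$ with $\theta(\beta,\al)\ne0$ and $\theta u\in U(S)$.
\item The module $U\otimes_\al F$ lies in $\bH(y)$ and has finite dimensional weight spaces. Only finitely many simple modules have the weight $\al$, and their weight spaces are finite dimensional.
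\end{enumerate}
\end{lemma}

\begin{proof}
If $u\in U(S)$ and $u_{\beta\al}\neq0$, then $(\beta,\al)$ is a zero of some $J_w$ with $w\in S$. This gives (1). For (2), let $S$ be the set of $w$ such that $J_w$ vanishes at $(\beta,\al)$. It is finite by \eqref{eq-coinc}. Take for $\theta$ a suitable product of elements of the remaining $J_w$.

The module $U\otimes_\al F$ is a union of finite dimensional $\Ga\otimes F$-modules with weights in $[yW]$. The element $\theta$ acts invertibly on each $\Ga\otimes F$-submodule of its $\beta$-weight space. So this weight space is the projection of $U(S)\otimes_\al F$, and it is finite dimensional. A simple module with weight $\al$ is a quotient of $U\otimes_\al F$. The number of such quotients is at most the dimension of the $\al$-weight space.
\end{proof}

\section{Specialization of Gelfand-Tsetlin modules}\label{sec-spec}

Until Section~\ref{sec-examples} we fix $\ell\in Y$ with finite stabilizer $W_\ell$. Let $Y'\subset Y$ be an irreducible closed subvariety through $\ell$. Denote by $F$ its function field, by $\rho:B\to F$ its generic point, and by $(O,\fo)$ its local ring at $\ell$. Then $I_\rho\subset W_\ell$. The weight $\al_x=[\rho x]$ takes values in $O$ and reduces to $[\ell x]$ modulo $\fo$.

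\subsection{The categories $\cC_\fp$}
Let $T\in\bH(\rho)$ be simple and let $\fp$ be a prime of $O$. Congruence modulo $\fp$ splits $\supp T$ into \emph{$\fp$-classes}. By \eqref{eq-coinc} these have at most $|W_\ell|$ elements and depend only on the inertia group of $\fp$. We label the $\fo$-classes by their reductions $\sm\in[\ell W]$, and put $T_\sm=0$ if no weight reduces to $\sm$. For $\fp$-classes $c,c'$ let
$$\cC_\fp(c,c')\subset\Hom_F(T_c,T_{c'})$$
be the $O_\fp$-span of the entries $u_{c'c}$, $u\in U$. Write $\cC=\cC_\fo$.

\begin{lemma}\label{lem-cat}
\begin{enumerate}
\item On a finite sum of spaces $T_c$, the projection onto each summand is given by an element of $\Ga\otimes O_\fp$.
\item The modules $\cC_\fp(c,c')$ form an $O_\fp$-linear category. The localization $\cC(\sm,\sn)_\fp$ is the direct sum of the $\cC_\fp(c,c')$ with $c\subset\sm$ and $c'\subset\sn$.
\item Each $\cC_\fp(c,c')$ is a finitely generated $O_\fp$-module.
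\end{enumerate}
\end{lemma}

\begin{proof}
The annihilators in $\Ga\otimes O_\fp$ of different $T_c$ are comaximal. This gives (1), and (2) follows by Lemma~\ref{lem-weights}(1).

By (2) it is enough to prove (3) for $\cC(\sm,\sn)$. The image $R$ of $\Ga\otimes\Ga\otimes O$ in $\End_F\Hom_F(T_\sm,T_\sn)$ is a finite $O$-algebra. Every $\theta\in\Ga\otimes\Ga$ with $\theta(\sn,\sm)\ne0$ is invertible in $R$, because its eigenvalues are units of $O$. By Lemma~\ref{lem-weights}(2), $\cC(\sm,\sn)$ is generated over $R$ by the entries of generators of some $U(S)$ with $S$ finite.
\end{proof}

A module $N$ over the category $\cC/\fo\cC$ gives a module $\bigoplus N(\sm)$ in $\bH(\ell)$, on which $u$ acts by the matrix $(u_{\sn\sm})$. The two structures have the same submodules and the same homomorphisms. We call the simple modules obtained in this way the \emph{specializations} of $T$, and denote their set by $\Sp(T)$.

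As for any linear category, $N\mapsto N(\sm)$ is a bijection from the specializations with $N(\sm)\ne0$ to the simple $\cC(\sm,\sm)$-modules. In particular $\Sp(T)\neq\varnothing$. The Amitsur-Levitzki identity holds in $\cC(\sm,\sm)\subset\End_FT_\sm$, so
\begin{equation}\label{eq-bound}
\dim_\k N(\sm)\le\dim_FT_\sm\qquad(N\in\Sp(T)).
\end{equation}

\begin{lemma}\label{lem-occurs}
Let $R=O$, or let $O$ be normal and $R$ a discrete valuation ring of $F$ dominating $O$. Let $\La\subset T_\sm$ be a finitely generated $\cC(\sm,\sm)$-stable $R$-submodule spanning $T_\sm$. Then every simple $\cC(\sm,\sm)$-module, extended to the residue field of $R$, is a composition factor of the reduction of $\La$.
\end{lemma}

\begin{proof}
Otherwise some $z\in\cC(\sm,\sm)$ acts as the identity on the given simple module and nilpotently on the reduction of $\La$. Then $z$ satisfies a monic polynomial with lower coefficients in $\fo$. For $R=O$ this is the determinant trick. In the other case take the characteristic polynomial of $z$, whose coefficients are integral over $O$ and so lie in $O$. Such an element cannot act as the identity on a nonzero module killed by $\fo$.
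\end{proof}

\subsection{Periodic modules}
The stabilizer $W'$ of $Y'$ in $W$ acts on $F$, and $w\al_x=\al_{wx}$ for $w\in W'$. It permutes the simple modules of $\bH(\rho)$ by twisting the scalars. Let $H=H_T\subset W'$ be the stabilizer of the isomorphism class of $T$. It contains $I_\rho$. Each $h\in H$ is realized by an $h$-semilinear bijection of $T$ that commutes with $U$ and takes $T(\al)$ to $T(h\al)$.

\begin{definition}
The module $T$ is \emph{periodic} if $H$ has finitely many orbits on $\supp T$ and $\ell H$ is dense in $Y'$.
\end{definition}

If $T$ is periodic, then $\ell$ is a smooth point of $Y'$, so $O$ is regular.

\begin{proposition}\label{prop-exist}
Let $N\in\bH(\ell)$ be simple.
\begin{enumerate}
\item For every $Y'$ through $\ell$ there is a simple $T\in\bH(\rho)$ with $N\in\Sp(T)$.
\item If $U$ is noetherian, then $Y'$ and $T$ can be chosen so that $T$ is periodic.
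\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\sm=[\ell x]$ with $N(\sm)\neq0$. By Lemma~\ref{lem-weights}(3) and the density theorem, there is $z\in U$ such that $z_{\sm\sm}$ is the identity on $N$ and zero on all other simple modules of $\bH(\ell)$. To get $N\in\Sp(T)$ it suffices that $z_{\sm\sm}$ be non-nilpotent in $\cC(\sm,\sm)/\fo\cC(\sm,\sm)$.

\emph{Step 1.} Put $P=0$ in case (1) and $P=\Ann N$ in case (2). Let $\bar U=U/P$ and $d=\dim\Ga/(P\cap\Ga)$. We claim that all associated primes of the right $\Ga$-module $\bar U$ have dimension $d$. In case (1) this is torsion freeness.

In case (2), let $I$ be the set of $u\in\bar U$ for which $\Ga u\Ga$ has dimension less than $d$. This dimension is the same over the left and the right copy of $\Ga$, so $I$ is a two-sided ideal. As a left ideal $I$ is finitely generated. Hence $I\bar UJ=IJ=0$ for some ideal $J\subset\Ga$ with $\dim\Ga/J<d$. The image of $J$ in the prime ring $\bar U$ is nonzero, so $I=0$. The claim follows.

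\emph{Step 2.} Let $\hat\Ga$ be the completion of $\Ga$ at $\sm$. It is a domain, since $\Ga$ is normal. The module $Q=\bar U\otimes_\Ga\hat\Ga$ is a union of finite $\hat\Ga$-modules stable under the left action of $\Ga$. By Hensel's lemma $Q=\bigoplus Q_\sn$, where the left action of $\sn$ on $Q_\sn$ is topologically nilpotent. Lemma~\ref{lem-weights}(2) shows, as before, that $Q_\sm$ is finite over $\hat\Ga$.

The module $Q_\sm/Q_\sm\sm$ maps onto $N(\sm)$, so $z_{\sm\sm}$ is not nilpotent on it. By Hensel's lemma again, $Q_\sm$ has a nonzero $z_{\sm\sm}$-stable direct summand $Q'$ on which $z_{\sm\sm}$ is invertible.

Let $\hat B$ be the completion of $B$ at $\ell$. The map $x:\Ga\to B$ extends to a finite embedding $\hat\Ga\to\hat B$. We choose a prime $\fq$ of $\hat B$ with $Q'\otimes_{\hat\Ga}\kappa(\fq)\ne0$, as follows. In case (1), $Q'$ is torsion free, and we take any $\fq$ over the ideal of $Y'$. In case (2), we take $\fq$ over an associated prime of $Q'$ and let $Y'$ be the variety of $\fq\cap B$. By flatness of $\hat\Ga$, the kernel of $\al_x$ is then an associated prime of $\bar U$. Thus $\dim Y'=d$.

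\emph{Step 3.} Put $T^0=\bar U\otimes_{\al_x}F$. Then $T^0_\sm\otimes_F\kappa(\fq)=Q_\sm\otimes_{\hat\Ga}\kappa(\fq)$. Since $T^0_\sm$ is finite dimensional, $T^0$ has a finite filtration in which each factor either is simple or has zero $\sm$-part.

Suppose that $z_{\sm\sm}$ is nilpotent in $\cC(\sm,\sm)/\fo\cC(\sm,\sm)$ for every simple factor. By the determinant trick, it satisfies on $T^0_\sm$ a monic polynomial with lower coefficients in $\fo$. On $Q'\otimes\kappa(\fq)$ it therefore lies in the radical of the nonzero finite $\hat B/\fq$-algebra that it generates. But it is invertible in that algebra, since its inverse on $Q'$ is integral over $\hat\Ga$. This contradiction gives a simple factor $T$ with $N\in\Sp(T)$, and proves (1).

\emph{Step 4.} In case (2) every weight $\al_{x'}$ of $T$ vanishes on $P\cap\Ga$. So $Y'x'$ is one of the finitely many $d$-dimensional components of the zero set of $P\cap\Ga$ in $Y$. Hence $\supp T$ lies in finitely many $W'$-orbits.

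If $\al$ and $w\al$ are weights of $T$, with $w\in W'$, then $\al$ is a weight of the twist of $T$ by $w^{-1}$. By Lemma~\ref{lem-weights}(3) such $w$ lie in finitely many cosets $Hw_j$. So $\supp T$ is a finite union of orbits $H\al_{x_j}$.

It follows that $\supp N\subset\bigcup_j[\ell Hx_j]$, and by \eqref{eq-bound} the multiplicities of $N$ are bounded by some $s$. If $\ga\in\Ga$ vanishes on $\supp N$, then $\ga^s\in P$. So the closure of $\supp N$ has dimension $d$. Therefore $\ell H$ is dense in $Y'$.
\end{proof}

\section{Functions on dense orbits}\label{sec-orbits}

We need three facts from $p$-adic analysis.
\begin{itemize}
\item A finitely generated domain of characteristic $0$ embeds in $\bZ_p$ for infinitely many $p$ (\cite{Ca}).
\item If $p\ge3$ and $g\in\bZ_p\langle x_1,\dots,x_d\rangle^d$ satisfies $g(x)\equiv x\pmod p$, then there is $\Theta\in\bZ_p\langle x,t\rangle^d$ with $\Theta(x,t)=g^t(x)$ for all integers $t\geq0$ (\cite[Theorem 1]{Po}).
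\item Ideals of the Tate algebra $\bQ_p\langle x\rangle$ are finitely generated and closed (\cite[Ch.~5]{BGR}).
\end{itemize}
The next lemma is a uniform version of the theorem of \cite{Be}. The device that gives uniformity is familiar from \cite{DD}.

\begin{lemma}\label{lem-sml}
Let a finitely generated group $H$ act on an affine variety $Y'$, and let $\ell\in Y'$ be a smooth point. There is a subgroup $H_1$ of finite index with the following property. For $g\in H_1$ and $f\in\k[Y']$ there is $C$ such that, for every $y\in\ell H_1$ with $f(y)\ne0$, at most $C$ integers $t$ satisfy $f(yg^t)=0$.
\end{lemma}

\begin{proof}
The variety, the action and $\ell$ have a model $\mathscr Y$ over a finitely generated ring $R\subset\k$, smooth along $\ell$. Embed $R$ in $\bZ_p$ with $p\geq3$. Local coordinates at $\ell$, divided by $p$, identify the residue disc of $\ell$ in $\mathscr Y(\bZ_p)$ with $\bZ_p^d$. Regular functions on $\mathscr Y$ become power series in $px$ over $\bZ_p$.

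Let $H_1$ be the kernel of the action on the finite set $\mathscr Y(\bZ/p^2)$. An element $g\in H_1$ preserves the disc and has the form $p^{-1}\Phi(px)$, where $\Phi$ is a tuple of power series over $\bZ_p$ with $\Phi(0)\equiv0\pmod p$. Modulo $p$ this map is affine and fixes all points of $\mathbb F_p^d$, so $g(x)\equiv x\pmod p$. We obtain $\Theta$ as above. The identity $\Theta(x,t+1)=g(\Theta(x,t))$ holds by continuity, so $\Theta(x,t)=g^t(x)$ for all $t\in\bZ$.

Write $f$ as a combination of functions on $\mathscr Y$ with coefficients linearly independent over the field of fractions of $R$. This reduces the assertion to functions on $\mathscr Y$. For such $f$ write
$$f(\Theta(x,t))=\sum_j c_j(x)t^j,\qquad c_j\in\bQ_p\langle x\rangle,\quad\|c_j\|\to0.$$
The ideal of all the $c_j$ is closed and is generated by some $c_0,\dots,c_s$. By the open mapping theorem, $c_j=\sum_{i\le s}b_{ij}c_i$ with $\|b_{ij}\|\to0$ as $j\to\infty$. Choose $C\geq s$ with $\|b_{ij}\|<1$ for $j>C$. If $f(x)\ne0$, then $|c_j(x)|<\max_{i\le s}|c_i(x)|$ for all $j>C$. By Strassmann's theorem the series has at most $C$ zeros $t\in\bZ_p$.
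\end{proof}

\begin{proposition}\label{prop-bounded}
Let a polycyclic-by-finite group $H$ act on an irreducible affine variety $Y'$ with a dense orbit $\ell H$. Let $\lambda:H\to\bZ$ be a function. Suppose that for each $g\in H$ the difference $\lambda(hg)-\lambda(h)$ is bounded in $h$, and vanishes whenever $\ell h$ lies outside a proper closed subset $Z_g$. Then $\lambda$ is bounded.
\end{proposition}

\begin{proof}
Take $H_1$ as in Lemma~\ref{lem-sml} and shrink it so that it is polycyclic. The orbit $\ell H_1$ is dense, and it suffices to bound $\lambda$ on $H_1$. We show for each term $D$ of the derived series of $H_1$ that the oscillation of $\lambda$ on the cosets $hD$, $h\in H_1$, is uniformly bounded. This is trivial for $D=1$. Assume it for $[D,D]$.

Let $g_1,\dots,g_s$ generate $D$, and let $Z$ be the zero set of a nonzero function vanishing on all $Z_{g_i}$. Since $Y'$ is a noetherian space, there are finite sets $\Phi\subset H_1$ and $\Psi\subset D$ with
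$$\bigcap_{a\in H_1}Za^{-1}=\bigcap_{a\in\Phi}Za^{-1},\qquad\bigcap_{b\in D}Zb^{-1}=\bigcap_{b\in\Psi}Zb^{-1}.$$

Call a coset $hD$ \emph{good} if $\ell hD\not\subset Z$. For any $h$ in a good coset there is $b\in\Psi$ with $\ell hb\notin Z$. By Lemma~\ref{lem-sml}, only boundedly many of the points $\ell hbg_i^t$ lie in $Z$. So $\lambda(hbg_i^t)-\lambda(hb)$ is bounded independently of $h$ and $t$. Now $hbg_i^t\in hg_i^tb\,[D,D]$ and $\Psi$ is finite. Hence $\lambda(hg_i^t)-\lambda(h)$ is bounded as well. Since $D=\langle g_1\rangle\cdots\langle g_s\rangle[D,D]$, the oscillation on good cosets is uniformly bounded.

For arbitrary $h\in H_1$, density gives $a\in\Phi$ with $\ell ha\notin Z$. Then $hDa=haD$ is good. As $\Phi$ is finite, the bound extends to all cosets.
\end{proof}

\section{Blocks of Galois orders}\label{sec-blocks}

\subsection{Lattices in periodic modules}

\begin{theorem}\label{thm-periodic}
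Let $U$ be noetherian, $W$ polycyclic-by-finite and $T$ periodic. There is a finite set $\Sigma$ of objects of $\cC$ such that every object is a direct summand of a finite sum of objects from $\Sigma$. In particular $\Sp(T)$ is finite.
\end{theorem}

\begin{proof}
\emph{Step 1.} For any $\al,\beta\in\supp T$ there is an identity of operators on $T$,
\begin{equation}\label{eq-proj}
f\,p_\beta=\sum_j u_j\,p_\al\,u_j',\qquad u_j,u_j'\in U\otimes\k[Y'],\quad 0\neq f\in\k[Y'].
\end{equation}
To see this, use the category $\cC_0$ attached to the prime $\fp=0$. The finite dimensional algebra $\cC_0(\beta,\beta)$ has the faithful simple module $T(\beta)$, so it is simple. Its ideal $\cC_0(\al,\beta)\cC_0(\beta,\al)$ is nonzero because $T$ is simple, so it contains $p_\beta$. By Lemmas~\ref{lem-weights}(1) and~\ref{lem-cat}(1), the entries $p_\beta up_\al$ and $p_\al up_\beta$ lie in $U_Fp_\al$ and $p_\al U_F$ respectively. Clearing denominators gives \eqref{eq-proj}.

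If $Y'$ is a point, this proves the theorem. Assume $\dim Y'>0$. Let $V\subset F$ be the ring of the valuation $\ord_\ell$, with uniformizer $t$. It dominates $O$ and is a localization of a finitely generated $\k$-algebra. So $U\otimes V$ is noetherian.

A \emph{lattice} is a $U\otimes V$-submodule $\La\subset T$ such that each $\La_\sm=\La\cap T_\sm$ is finitely generated over $V$ and spans $T_\sm$. By Lemma~\ref{lem-cat}, we have $\La=\bigoplus\La_\sm$, and every nonzero weight vector generates a lattice.

\emph{Step 2: any two lattices $\La,\La'$ satisfy $t^s\La'\subset\La$ for some $s$.} For $\al\in\supp T$ put
$$\lambda(\al)=\min\{j\in\bZ\mid t^jp_\al\La'\subset\La\}.$$
Conjugating \eqref{eq-proj} by the semilinear bijection attached to $h\in H$, we get
$$h(f)\,p_{h\beta}=\sum_j h(u_j)\,p_{h\al}\,h(u_j').$$
The elements $h(u_j)$ and $h(u_j')$ preserve both lattices. Therefore
$$\lambda(h\beta)\le\lambda(h\al)+\ord_\ell h(f)=\lambda(h\al)+\ord_{\ell h}f.$$
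The order of vanishing of $f$ is bounded on the smooth locus of $Y'$, and it is zero where $f\neq0$. Apply the inequality to the pairs $(\al,g\al)$ and $(g\al,\al)$, $g\in H$. It shows that $h\mapsto\lambda(h\al)$ satisfies the hypothesis of Proposition~\ref{prop-bounded}. Since $H$ has finitely many orbits on $\supp T$, the function $\lambda$ is bounded above by some $s$. Then $t^s\La'\subset\La$.

\emph{Step 3: $\La/t\La$ has finite length.} The restricted dual $T^*=\bigoplus T(\al)^*$ is a simple right $U_F$-module, by Lemma~\ref{lem-weights}(1). The map
$$\La\mapsto\La^\perp=\{\xi\in T^*\mid\xi(\La)\subset V\}$$
is an order reversing bijection between lattices in $T$ and lattices in $T^*$. By Step 2, any two lattices in $T$ are commensurable, and so are any two in $T^*$. Both modules contain cyclic lattices, so all lattices are noetherian modules. The lattices between $t\La$ and $\La$ thus satisfy the ascending chain condition. By duality they satisfy the descending one as well.

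\emph{Step 4.} Choose a finite $\Sigma$ such that each composition factor of $\La/t\La$ has a nonzero $\sm$-part for some $\sm\in\Sigma$. For an object $\sn$ consider the ideal
$$I=\sum_{\sm\in\Sigma}\cC(\sm,\sn)\cC(\sn,\sm)\subset\cC(\sn,\sn).$$
The nonzero $\sn$-parts of the composition factors of $\La/t\La$ are the composition factors of $\La_\sn/t\La_\sn$, and $I$ acts nontrivially on each of them. By Lemma~\ref{lem-occurs}, $I$ acts nontrivially on every simple $\cC(\sn,\sn)$-module. So $1\in I$, which is the first assertion. Every specialization then has a weight in $\Sigma$, and $\Sp(T)$ is finite by Lemma~\ref{lem-weights}(3).
\end{proof}

\subsection{The generic module}
Take $Y'=Y$, so that $F=L$. By Galois descent,
$$\mathbb T=U\otimes_\Ga L=\cK\otimes_KL\simeq L*\cM.$$
Its weight spaces are the lines $\vi L$, $\vi\in\cM$, and $\vi L$ has weight $\al_{\vi^{-1}}$. A submodule is a sum of such lines, so it is stable under $\cK=KU$. Since $\cK\vi L=\cK L\vi=L*\cM$, the module $\mathbb T$ is simple. Each $U\otimes_{\al_x}L$ is a twist of $\mathbb T$, hence simple, and it maps onto $\mathbb T$. So $\mathbb T$ is the only simple module of its block.

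\begin{lemma}\label{lem-subq}
For $\sm=[\ell]$, every simple $N\in\bH(\ell)$ is a subquotient of $U/U\sm$. Hence $U/U\sm$ has finite length if and only if $\bH(\ell)$ is finite.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop-exist}(1), $N\in\Sp(\mathbb T)$. Let $\La=UO\subset L*\cM$. Then $\La/\La\fo$ is a $\cC$-module and a quotient of $U/U\sm$. Choose $\sn$ with $N(\sn)\ne0$. By Lemma~\ref{lem-occurs}, $N(\sn)$ occurs in $\La_\sn/\La_\sn\fo$. So $N$ is a subquotient of $\La/\La\fo$.

Conversely, suppose that the block is finite, and choose one weight of each simple module. The length of $U/U\sm$ is at most the sum of its multiplicities at these weights.
\end{proof}

\begin{remark}\label{rem-growth}
If $U$ has finite Gelfand-Kirillov dimension, then $\cM$ is finitely generated and virtually nilpotent.
\end{remark}

Indeed, let $E\ni1$ be a finite dimensional generating subspace of $U$ containing generators of $\Ga$. The $s$ elements of $\cM$ that occur in $E$ generate $\cM$ as a monoid. The projection onto one of $s$ weight lines of $\mathbb T$ is a polynomial of degree less than $s$ in the generators of $\Ga$. So $E^{sn}L$ contains all words of length $n$. Thus $\cM$ has polynomial growth, and Gromov's theorem \cite{Gr} applies.

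\subsection{Proof of Theorem A}
(1) Conditions (a) and (b) are equivalent by Lemma~\ref{lem-subq}. Let $Y'$ be the component of $\overline{\ell W}$ through $\ell$, so that $\rho=\eta$ and $W'$ has finite index in $W$.

Assume (b), and choose one weight of each simple module of $\bH(\ell)$. Every simple $T\in\bH(\eta)$ has a specialization, so it has a weight reducing to one of the chosen weights. There are finitely many such $T$ by Lemma~\ref{lem-weights}(3). This is (c).

Assume (c). Then $H_T$ has finite index in $W$ for each simple $T\in\bH(\eta)$, so each $T$ is periodic. By Theorem~\ref{thm-periodic} the finitely many sets $\Sp(T)$ are finite. By Proposition~\ref{prop-exist}(1) they contain all simple modules of $\bH(\ell)$. This is (b).

(2) Let $x$ run over a finite set generating $W$ as a monoid. The module $\mathbb T$ is generated by a vector $\xi_x$ of weight $\al_x$. After rescaling, we may take $\xi_x$ in $U\otimes_\Ga B$, with $\ga\xi_x=\xi_x\,x(\ga)$ there for all $\ga\in\Ga$. Choose a nonzero $f\in B$ with $1\otimes f\in(U\otimes B)\xi_x$ for all these $x$.

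For an $F$-point $y$ with $y(f)\ne0$, the module $U\otimes_{[y]}F$ is generated by a vector of weight $[yx]$. So a simple module having the weight $[y]$ also has the weight $[yx]$. If $f$ vanishes on no component of $\overline{\ell W}$, this applies to all $y\in\eta W$. Then every simple module of $\bH(\eta)$ has the weight $[\eta]$, and (c) holds.

Suppose that $\ell W$ is not dense. Some nonzero $\ga\in\Ga$ vanishes on $[\ell W]$. By \eqref{eq-bound}, $\ga^{|W_\ell|}$ kills every specialization of $\mathbb T$. So $U$ is not simple.

(3) A finitely generated module in $\bH(\ell)$ has a finite filtration by quotients of modules $U/U\sn$. So it has finite dimensional weight spaces and, by (b), finite length.

Let $N,N'$ be simple with $N(\sn)\neq0$, and put $s=\dim N(\sn)+\dim N'(\sn)$. A surjection $U/U\sn^s\to N$ lifts to every extension of $N$ by $N'$. If $R$ is its kernel, then $\Ext^1(N,N')$ is a quotient of the finite dimensional space $\Hom(R,N')$. We thus have a length category with finitely many simple objects and finite dimensional spaces $\Hom$ and $\Ext^1$. The description by a quiver follows from \cite{Ga}. \qed

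\section{Supports of simple modules}\label{sec-supports}

In this section $U$ is noetherian and $W$ is polycyclic-by-finite.

\subsection{Auxiliary lemmas}
Call a subset of a free abelian group \emph{thin} if it lies in finitely many cosets of subgroups of infinite index.

\begin{lemma}\label{lem-thin}
Let $A\subset W$ be free abelian of finite rank, with $Y_A=\overline{\ell A}$ irreducible. If $i\in W$ does not fix $Y_A$ pointwise, then the set of $a\in A$ such that $i$ fixes $\ell a$ is thin.
\end{lemma}

\begin{proof}
The condition says that $aia^{-1}\in W_\ell$. It defines a finite union of cosets of the centralizer of $i$ in $A$. If this union is non-empty and the centralizer has finite index, then $i$ fixes a dense subset of $Y_A$.
\end{proof}

\begin{lemma}\label{lem-comb}
Let $\mu$ be a function on $\bZ^r$ whose restriction to every coset of a subgroup of smaller rank is polyhedral. Suppose that $\{a\mid\mu(a+g)\ne\mu(a)\}$ is thin for all $g$ in a subgroup of finite index. Then $\mu$ is polyhedral.
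\end{lemma}

\begin{proof}
Working on one coset at a time, we may assume that the subgroup is $\bZ^r$. The exceptional sets for the standard basis vectors lie in finitely many hyperplanes $l_j=0$, where the $l_j$ are nonconstant integral affine forms. Let $C$ be larger than the sum of the absolute values of their coefficients.

For fixed signs $\varepsilon_j$, consider the convex region where $\varepsilon_jl_j>C$ for all $j$. Two lattice points in it are joined by a lattice path within sup-distance $1$ of the segment between them. This path avoids the hyperplanes. So $\mu$ is constant on each region. The remaining lattice points lie in finitely many cosets of smaller rank.
\end{proof}

The next lemma is a form of the generic triviality of decomposition maps (cf. \cite{Th}).

\begin{lemma}\label{lem-strata}
Let $\cE$ be a finite $O$-algebra and $\fp$ a prime of $O$. All but finitely many primes $\fq\supsetneq\fp$ have the following property: two finitely generated projective $\cE_\fq$-modules are isomorphic if their localizations at every prime $\fq'$ with $\fp\subset\fq'\subsetneq\fq$ are isomorphic.
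\end{lemma}

\begin{proof}
Suppose that there are infinitely many exceptions. Choose $\fq'\supset\fp$ maximal among the primes contained in infinitely many of them. For any $e\notin\fq'$ there is then an exception $\fq\supsetneq\fq'$ with $e\notin\fq$.

Let $\bar\cE$ be the image of $\cE$ in the semisimple quotient of $\cE\otimes\kappa(\fq')$. The kernel of $\cE/\fq'\cE\to\bar\cE$ becomes nilpotent after inverting a suitable $e\notin\fq'$. We may also arrange that $\bar\cE$ becomes free over $O/\fq'$, with perfect trace form. For $\fq$ as above, $\bar\cE\otimes\kappa(\fq)$ is then the quotient of $\cE_\fq$ by its radical.

If $P$ is a finitely generated projective $\cE_\fq$-module, then $\bar\cE\otimes_\cE P$ is free over $(O/\fq')_\fq$. Its character is determined by $P_{\fq'}$, and it reduces to the character of the top of $P$. In characteristic $0$ this determines the top, and hence $P$. So $\fq$ is not an exception, a contradiction.
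\end{proof}

\subsection{Translation of classes}
Let $T$ be periodic, with group $H$. Take $\Sigma$ from Theorem~\ref{thm-periodic}, and put $\cE=\bigoplus_{\sm,\sn\in\Sigma}\cC(\sm,\sn)$. For a prime $\fq$ of $O$ and a $\fq$-class $c$, let $P_\fq(c)$ be the module of morphisms from $c$ to $\bigoplus_{\sm\in\Sigma}\sm$ in the additive envelope of $\cC_\fq$. By Lemma~\ref{lem-cat}(2) and Theorem~\ref{thm-periodic}, $P_\fq$ is a fully faithful contravariant functor to finitely generated projective $\cE_\fq$-modules. It commutes with localization at a prime with the same classes.

For $\fq$-classes $c,c'$ with $\dim T_c=\dim T_{c'}$ we have
\begin{equation}\label{eq-det}
c\simeq c'\text{ in }\cC_\fq\iff\det(u'_{cc'}u_{c'c})\in O_\fq^\times\text{ for some }u,u'\in U.
\end{equation}
Indeed, $O_\fq$ is normal, so elements of $\cC_\fq(c,c)$ have characteristic polynomials over $O_\fq$. The Cayley-Hamilton theorem gives the implication from right to left. For the converse, choose a finite dimensional $E\subset U$ whose entries span $\cC_\fq(c,c')$ and $\cC_\fq(c',c)$. The determinant is a polynomial on $E\times E$ with values in $O_\fq$ at $\k$-points, so its coefficients lie in $O_\fq$. If $c\simeq c'$, it is nonzero modulo $\fq$, and so it takes a unit value at some $\k$-point.

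\begin{proposition}\label{prop-key}
Let $A\subset H$ be free abelian, with $Y_A=\overline{\ell A}$ irreducible. Let $\fp\subset O$ be the prime of $Y_A$ and let $c$ be a $\fp$-class. There is a subgroup $A'\subset A$ of finite index with the following property. For each $g\in A'$ there is a finite dimensional $E\subset U$ such that, for all $a\in A$ outside a thin set,
$$\det(u'_{ac,\,agc}\,u_{agc,\,ac})\in O^\times\quad\text{for some }u,u'\in E.$$
\end{proposition}

\begin{proof}
The group $A$ preserves $Y_A$, so it permutes the $\fp$-classes, and it preserves isomorphism in $\cC_\fp$. The rings $\cC_\fp(ac,ac)$ are semilinearly isomorphic to each other, so they need the same number of generators over $O_\fp$. Hence the tops of the modules $P_\fp(ac)$ have bounded length. There are therefore finitely many isomorphism classes among the objects $ac$. Let $A'$ be the stabilizer of the isomorphism class of $c$, and let $g\in A'$.

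Put $\delta(u,u')=\det(u'_{c,gc}u_{gc,c})\in F$. The determinant in the statement is $a(\delta(u,u'))$. It is a unit at a point $y$ exactly when $\delta(u,u')$ is a unit at $ya$.

Let $\Omega\subset Y_A$ be the open set of points at which some $\delta(u,u')$ is a unit of the local ring of $Y'$. It is non-empty by \eqref{eq-det}. Finitely many pairs $(u,u')$ suffice to cover it, and we take for $E$ the span of their members. It remains to show that $\{a\mid\ell a\in Z\}$ is thin for each irreducible component $Z$ of $Y_A\setminus\Omega$.

If the pointwise stabilizer of $Z$ in $W$ is larger than that of $Y_A$, apply Lemma~\ref{lem-thin}. Assume that the two are equal, and let $\ell a\in Z$. The subvariety $Za^{-1}$ passes through $\ell$ and defines a prime $\fq_a\supsetneq\fp$ of $O$. All primes between $\fp$ and $\fq_a$ have the same inertia group, and hence the same classes.

The generic point of $Z$ is not in $\Omega$, while the generic point of any strictly larger irreducible subvariety of $Y_A$ is. By \eqref{eq-det}, the objects $ac$ and $agc$ are not isomorphic in $\cC_{\fq_a}$, but they are isomorphic in $\cC_{\fq'}$ whenever $\fp\subset\fq'\subsetneq\fq_a$. By Lemma~\ref{lem-strata} there are only finitely many primes $\fq_a$.

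So the elements $a$ with $\ell a\in Z$ lie in finitely many cosets of the stabilizer of $Z$ in $A$. If any such $a$ exists, this stabilizer has infinite index. Otherwise $Z$ would contain a dense subset of $Y_A$.
\end{proof}

\subsection{Proof of Theorem B}
By Proposition~\ref{prop-exist}(2), $N\in\Sp(T)$ for a periodic $T$. Put $\mu(x)=\dim N([\ell x])$ for $x\in W$. We prove that $a\mapsto\mu(ax)$ is polyhedral for every free abelian subgroup $A\subset W$ and every $x\in W$, by induction on the rank of $A$. Rank $0$ is trivial.

Since $x$ is arbitrary, we may replace $A$ by a subgroup of finite index. So we assume that $\overline{\ell A}$ is irreducible, and that for each $h\in W_\ell$ the group $A\cap h^{-1}Hh$ equals $A$ or has infinite index in $A$. By Lemma~\ref{lem-comb}, it suffices to show that $\mu(ax)=\mu(agx)$ for $a$ outside a thin set, for each $g$ in some subgroup of finite index.

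\emph{Step 1.} The set of $x'\in W$ with $\al_{x'}\in\supp T$ is a finite union of cosets $Hx_j$. So for $h\in W_\ell$ the set
$$A_h=\{a\in A\mid\al_{hax}\in\supp T\}$$
is a finite union of cosets of $A\cap h^{-1}Hh$. Either it is thin, or $A_h=A$ and $hAh^{-1}\subset H$. Let $\Xi$ be the set of $h$ of the second kind.

For $h\in\Xi$ let $\fp_h\subset O$ be the prime of the irreducible variety $\overline{\ell hAh^{-1}}$, and let $c_h(a)$ be the $\fp_h$-class of $\al_{hax}$. Thus $c_h(a)=(hah^{-1})c_h(1)$. By \eqref{eq-coinc}, for $a$ outside a thin set,
\begin{equation}\label{eq-sum}
T_{[\ell ax]}=\sum_{h\in\Xi}T_{c_h(a)}.
\end{equation}
The sum need not be direct. If $\Xi$ is empty, then $\mu(ax)=0$ outside a thin set and we are done.

\emph{Step 2.} Apply Proposition~\ref{prop-key} to $hAh^{-1}$ and $c_h(1)$ for each $h\in\Xi$. This gives a subgroup $A'\subset A$ of finite index that works for all $h$. Fix $g\in A'$, and take one finite dimensional $E\subset U$ that works for all $h$. Put $\sm=[\ell ax]$ and $\sn=[\ell agx]$. We claim that for $a$ outside a thin set, and all $u\in E$ and $h\in\Xi$,
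\begin{equation}\label{eq-clean}
u_{\sn\sm}T_{c_h(a)}\subset T_{c_h(ag)},\qquad u_{\sm\sn}T_{c_h(ag)}\subset T_{c_h(a)}.
\end{equation}

The space $E\,T_{c_h(1)}$ involves finitely many weights $\beta$, and $E\,T_{c_h(a)}$ involves their translates by $b=hah^{-1}$. Suppose that $\beta=\al_{x'}$ is not in $c_h(g)$. By \eqref{eq-coinc}, the weight $b\beta$ reduces to $\sn$ only if $\ell b$ is fixed by one of the elements $x'\sigma(hgx)^{-1}$ with $\sigma\in G$. None of these fixes the variety of $\fp_h$ pointwise, since $\beta\notin c_h(g)$. By Lemma~\ref{lem-thin} the set of such $a$ is thin. This proves the first inclusion, and the second is proved in the same way.

\emph{Step 3.} Take $a$ outside all the thin sets above. For $u,u'\in E$, the element $z=u'_{\sm\sn}u_{\sn\sm}\in\cC(\sm,\sm)$ preserves each $T_{c_h(a)}$, by \eqref{eq-clean}. Its determinant $\delta_h(u,u')$ on this subspace is integral over $O$, and so lies in $O$. Thus $\delta_h$ is a polynomial on $E\times E$ with coefficients in $O$. By Proposition~\ref{prop-key} it is nonzero modulo $\fo$.

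Choose $(u,u')$ at which all the $\delta_h$ are units. By \eqref{eq-sum}, all eigenvalues of $z$ on $T_\sm$ are units of an integral extension of $O$. So $\det z\in O^\times$, and $z$ is invertible in $\cC(\sm,\sm)$. Then $u_{\sn\sm}$ is injective on $N(\sm)$, whence $\mu(ax)\le\mu(agx)$. The same argument for $g^{-1}$ gives the opposite inequality outside a thin set.

This proves the first assertion. The second follows because a polyhedral subset of an orthant has a rational generating function (\cite{Wo}). \qed

\begin{remark}
The proofs of Theorem B and of the equivalence of {\rm(b)} and {\rm(c)} in Theorem A use the embedding $U\subset\cK$ only through Lemma~\ref{lem-axioms}. They apply to any noetherian algebra containing $\Ga$ for which that lemma holds, for a polycyclic-by-finite group $W\supset G$ of automorphisms of $B$.
\end{remark}

\section{Examples}\label{sec-examples}

\subsection{Generalized Weyl algebras}\label{sub-gwa}
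Let $\sigma\in\Aut\Ga$ have infinite order and let $0\ne a\in\Ga$. The ring $U\subset\Ga*\langle\sigma\rangle$ generated by $\Ga$, $\sigma$ and $a\sigma^{-1}$ is a noetherian Galois order (\cite{Ba}, \cite{FO1}). If the orbit of $\sm$ is infinite, then $U/U\sm$ has one-dimensional weight spaces. Its length is one more than the number of zeros of $a$ on the orbit. So Theorem A(2) says here that a dense orbit meets a hypersurface only finitely often. This is Bell's theorem \cite{Be}.

Now take $\Ga=\k[h,c]$ with $\sigma(h)=h+1$, $\sigma(c)=c$, and $a=c$. Then $U/U\sm$ has infinite length whenever $c\in\sm$. So the conditions of Theorem A(1) can fail, even when $U$ is noetherian and free over $\Ga$.

\subsection{Proof of Theorem C}
(1) Let $\Ga=\k[h_1,\dots,h_r]$, and let $\sigma_1,\dots,\sigma_r$ be the unit translations. The ring $U_p\subset\Ga*\bZ^r$ generated by $\Ga$ and the elements $p\sigma_i^{\pm1}$ is a Galois order. Consider the block of the origin, whose weights are the points of $\bZ^r$.

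The elements $p\sigma_i^{\pm1}$ generate a graded ideal whose part of degree zero lies in $p\Ga$. So $\Ga/p\Ga$ is a quotient of $U_p$, and every integer zero of $p$ gives a one-dimensional module. If there are infinitely many zeros, the block is infinite.

Suppose that there are finitely many. Let $\sigma=\sigma_i^{\pm1}$ move the weight $a$ to the weight $b$, with $p(a)p(b)\neq0$. The element $(p\sigma^{-1})(p\sigma)\in\Ga$ takes the value $p(a)p(b)$ at $a$. So a module with the weight $a$ also has the weight $b$. The complement of a finite set in the grid $\bZ^r$ has finitely many connected components. By Lemma~\ref{lem-weights}(3) the block is finite.

Lemma~\ref{lem-subq} does not use the noetherian property, so the criterion follows. If $p$ does not involve $h_r$, the criterion says that $p$ has no integer zeros. This is undecidable by \cite{Ma}.

Finally let $p=h_2-h_1^2$. The ring $\Ga*\bZ^2$ acts on $\bigoplus_{a\in\bZ^2}\k v_a$ by evaluations and shifts. The span of the $v_a$ with $p(a)\ne0$ is a $U_p$-submodule. It is simple, because the complement of the parabola is connected in the grid. Its support is not polyhedral.

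(2) Let $\Ga=\k[x,y,z]$, and let $\sigma$ fix $x$ and $y$ and send $z$ to $z+xy$. Let $U\subset K*\langle\sigma\rangle$ be generated by $\Ga$, $\sigma^{\pm1}$ and
$$u=(\sigma-1)x^{-1},\qquad v=(\sigma-2)y^{-1}.$$
In the natural action on $K$, the ring $U$ preserves $\Ga[y^{-1}]$. In the action on $K$ where $\sigma$ acts as $2\sigma$, it preserves $\Ga[x^{-1}]$.

Let $S\subset\bZ$ be finite and let $\sum_{j\in S}a_j\sigma^j\in U$. Apply this element to $1,z,\dots,z^{|S|-1}$ in both actions. The resulting Vandermonde determinant is a nonzero scalar times $(xy)^s$, where $s=\binom{|S|}{2}$. So
$$(xy)^sa_j\in\Ga[y^{-1}]\cap\Ga[x^{-1}]=\Ga.$$
Hence $U$ is a Galois order. But $ux-vy=1$, so $U\sm=U$ for every maximal ideal $\sm$ containing $x$ and $y$. \qed

\end{document}
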